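\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Homogenization with capillary hysteresis]{Homogenization of unsaturated flows with capillary hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Richards equation with gravity is studied in a random medium. The capillary pressure follows a rate-independent play-type law, with thresholds bounded away from zero, and the permeability depends on the saturation. We prove that, as the size of the heterogeneities vanishes, the pressure converges uniformly along subsequences to a solution of an effective Richards equation. In this equation the saturation is given by a Preisach operator and the permeability is a tensor depending on the whole memory of the pressure. The main tool is a continuity estimate of De Giorgi type for the time-discrete solutions, which holds for merely measurable coefficients and is inherited by all the memory variables. Permeabilities depending on the driest state reached in the past are treated as well.
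\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

At a given pressure, a soil holds more water while it is being drained than while it is being wetted. Two rate-independent laws are commonly used to describe this hysteresis, see the survey \cite{Sch17}. The play-type law \cite{BelHas} has a single internal variable, and keeps the saturation frozen as long as the pressure stays between the wetting and the drainage curve. The Preisach law \cite{BroSpr,Vis} superposes many such elements, and can reproduce the inner scanning curves seen in experiments. It is natural to ask whether the second law is the large-scale average of the first one in a heterogeneous soil, and what becomes of Darcy's law in this limit.

We study this question for the Richards equation
\begin{equation}\label{intro}
\partial_t s=\div\big(K(x/\eps,s)(\nabla p+e)\big),\qquad p\in p_c(x/\eps,s)+r(x/\eps)\sign(\partial_t s).
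\end{equation}
Here $s$ is the water content, $p$ is the pressure, the constant vector $e$ accounts for gravity, and $\sign(0)=[-1,1]$. The permeability $K$, the capillary curve $p_c$ and the threshold $r$ are stationary and ergodic in the space variable.

The question was answered by Schweizer \cite{Sch07} when $p_c$ is affine in $s$ and $K$ does not depend on $s$. Other parabolic equations with hysteresis are homogenized in \cite{Fra,PokWou}, again with a flux which does not depend on the memory. The dependence of $K$ on $s$ is however a basic feature of unsaturated flow, and it causes difficulties even without oscillating coefficients. For the play-type law, the existence results of \cite{LRS,Mit,Sch12} use a rate-dependent regularization, and for Preisach-type laws a regularization is used in \cite{BagVis}. Gavioli and Krej\v{c}\'i removed it for convexifiable Preisach operators, without gravity in \cite{GK1} and with gravity in a viscoelastic medium in \cite{GK2}. To our knowledge, the homogenization of \eqref{intro} with a saturation-dependent permeability has remained open.

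We solve this problem in any dimension, for nonlinear $p_c$ and for an arbitrary distribution of thresholds in a compact subset of $(0,+\infty)$. The effective saturation is a Preisach operator. The effective permeability is in general not a function of the effective saturation, so that averaging creates a hysteresis in Darcy's law which is absent at the small scale. Unlike the linear theory, our argument needs the thresholds to be bounded away from zero. We do not prove uniqueness for the effective problem, so the convergence holds along subsequences.

The obstacle is the compactness of the memory. The energy controls $\nabla p$ in $L^2$, but a hysteresis operator records arbitrarily short excursions of its input, and is not continuous for convergence in the mean. We take our strategy from the work of Riva \cite{Riva} on cohesive interfaces, where the same obstacle appears for the maximal slip. There, elliptic regularity provides a modulus of continuity in space for all the incremental minimizers, and the running maximum inherits this modulus. A play operator inherits it for the same reason.

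In \cite{Riva} the incremental Euler--Lagrange equations have a bounded right-hand side. In our case the right-hand side is the discrete time derivative of $s$, for which no such bound is available, and the coefficients have no continuity which is uniform in $\eps$. We replace the Calder\'on--Zygmund estimates by the following argument. Since the thresholds are positive, no drainage takes place near the highest admissible pressure in a ball, so in that range the pressure is an elliptic subsolution at every time step. If the memory at one point is raised close to its maximum, the weak Harnack inequality forces most of the ball to follow. This requires water, and hence time. The neighbours of a point left behind can absorb only a bounded amount of water, and an estimate of the Green function, summed over the time steps, shows that this point must be raised too. The oscillation of the memory therefore decreases from one scale to the next.

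In Section~\ref{sec:setting} we describe the model and state the main result. Section~\ref{sec:estimates} introduces the time discretization and contains the continuity estimates. In Section~\ref{sec:proof} we pass to the limit, first for a fixed medium and then as $\eps\to0$. Section~\ref{sec:perm} shows by an example that the effective permeability has hysteresis, and extends the result to permeabilities with a memory of their own.

\section*{Notation and preliminaries}

We write $a\vee b$ and $a\wedge b$ for maximum and minimum, $a^+=a\vee0$, and $\one_E$ for the indicator function of a set $E$. The open ball of centre $y$ and radius $R$ is $B_R(y)$, and $B_R=B_R(0)$. Given $\Lambda\ge1$, a matrix field is called \emph{$\Lambda$-elliptic} if it is measurable and symmetric, with eigenvalues in $[1/\Lambda,\Lambda]$. The letters $c,C$ denote positive constants which may change from line to line.

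We use the following classical facts.

\begin{thm}[\textbf{Elliptic estimates}]\label{thm:ell}
Let $A$ be $\Lambda$-elliptic in $B_8\subseteq\R^n$, let $L=\div(A\nabla\,\cdot\,)$ and let $v\in H^1(B_8)$. There are $C,\alpha>0$, depending only on $n$ and $\Lambda$, with the following properties.
\begin{itemize}
\item[(a)] If $Lv=w+\div F$ with $w,F$ bounded, then $v$ is continuous in $B_8$. If moreover $w=0$ and $v\in H^1_0(B_8)$, then $|v|\le C\|F\|_\infty$. If $Lv=0$, then $\osc_{B_\theta}v\le C\theta^\alpha\osc_{B_8}v$ for $\theta\in(0,1)$.
\item[(b)] If $v\ge0$ and $Lv\le0$, then $\int_{B_4}v\le C\inf_{B_4}v$.
\item[(c)] If $v\ge0$ is continuous and $Lv\ge-q$ in $B_\beta(y)\subseteq B_8$, with $q\ge0$ bounded, then
\[
v(y)\le C\beta^{-n}\int_{B_\beta(y)}v\d z+C\beta\int_{B_\beta(y)}\frac{q(z)}{|z-y|^{n-1}}\d z .
\]
\item[(d)] If $Lv=w$ is bounded and $l\in\R$, then $L(l-v)^+\ge-w\one_{\{v<l\}}$.
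\end{itemize}
\end{thm}

Items (a) and (b) are in \cite[Chapter~8]{GT}, and (d) is Kato's inequality. To get (c), subtract from $v$ the solution $V\in H^1_0(B_\beta(y))$ of $-LV=q$ and apply the local maximum principle to the difference. The Green function is bounded by $C\beta|z-y|^{1-n}$, by comparison with that of the Laplacian \cite{LSW}.

A sequence of $\Lambda$-elliptic fields $A_k$ \emph{H-converges} to $A$ in $\Omega$ if $A_k\nabla v_k\rightharpoonup A\nabla v$ in $L^2$ whenever $v_k\rightharpoonup v$ in $H^1(\Omega)$ and $\div(A_k\nabla v_k)$ is precompact in $H^{-1}(\Omega)$. We refer to \cite{JKO,Tar} for the next result.

\begin{thm}[\textbf{H-convergence}]\label{thm:H}
Every sequence of $\Lambda$-elliptic fields has an H-convergent subsequence. If $A_k$, $A_k'$ H-converge to $A$, $A'$ and $|A_k-A'_k|\le\delta$ in an open set, then $|A-A'|\le C\delta$ in that set, with $C=C(n,\Lambda)$. If $A$ is a stationary ergodic $\Lambda$-elliptic field, then almost surely $A(\cdot/\eps)$ H-converges as $\eps\to0$ to a constant deterministic matrix, called the homogenized matrix of $A$.
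\end{thm}

\section{Setting and main result}\label{sec:setting}

The soil occupies a bounded Lipschitz domain $\Omega\subseteq\R^n$. We fix $T>0$ and set $Q:=[0,T]\times\overline\Omega$.

\subsection{Capillary law and permeability}
For $\rho\ge0$ let
\[
\Pi_\rho(\xi,p):=(p-\rho)\vee\big(\xi\wedge(p+\rho)\big).
\]
Given a piecewise monotone $u\in C^0([0,T])$ and $\lambda\in\R$, the \emph{play} of $u$ with threshold $\rho$ is defined by $\xi^\rho(0)=\Pi_\rho(\lambda,u(0))$, and by $\xi^\rho(t)=\Pi_\rho(\xi^\rho(t'),u(t))$ whenever $u$ is monotone in $[t',t]$. For two sets of data one has
\begin{equation}\label{lip}
|\xi^\rho(t)-\hat\xi^{\hat\rho}(t)|\le|\lambda-\hat\lambda|\vee\Big(\max_{[0,t]}|u-\hat u|+|\rho-\hat\rho|\Big),
\end{equation}
so the play extends by density to all continuous inputs. It is continuous in time and satisfies $|u-\xi^\rho|\le\rho$. It is nondecreasing on every interval where $u>\xi^\rho-\rho$, and nonincreasing on every interval where $u<\xi^\rho+\rho$. In particular it is monotone on every interval where $\osc u<2\rho$. See \cite{BroSpr,Vis} for these facts.

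We fix an \emph{initial memory} $\lambda\colon\overline\Omega\times[0,+\infty)\to\R$ which is bounded, uniformly continuous, and $1$-Lipschitz in the second variable. Given $p\in C^0(Q)$, we denote by $\xi^\rho(t,x)$ the play of $p(\cdot,x)$ with threshold $\rho$ and initial value $\lambda(x,\rho)$. By \eqref{lip}, the curve $\xi(t,x)\colon\rho\mapsto\xi^\rho(t,x)$ belongs to
\[
\mc M:=\{m\colon[0,\Lambda]\to\R:\ m\text{ is $1$-Lipschitz}\},
\]
endowed with the uniform norm, and $\xi\colon Q\to\mc M$ is continuous. We call $\xi$ the \emph{memory} of $p$.

Throughout the paper $\Lambda\ge1$ and a modulus of continuity $\varpi$ are fixed. A \emph{medium} is a triple $(r,g,K)$, measurable in $x\in\Omega$, such that for all $x$ and all $v<v'$ in $\R$:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} $1/\Lambda\le r(x)\le\Lambda$;
\item\label{M2} $|g(x,0)|\le\Lambda$ and $(v'-v)/\Lambda\le g(x,v')-g(x,v)\le\Lambda(v'-v)$;
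\item\label{M3} $K(\cdot,v)$ is $\Lambda$-elliptic and $|K(x,v')-K(x,v)|\le\varpi(v'-v)$.
\end{enumerate}
The function $g(x,\cdot)$ is the inverse of the capillary curve. The inclusion in \eqref{intro} then reads
\begin{equation}\label{law}
s(t,x)=g(x,X(t,x)),\qquad X(t,x):=\xi^{r(x)}(t,x),
\end{equation}
and it is convenient to write the permeability as a function of $X$ rather than of $s$.

We say that $r$ is \emph{piecewise continuous} if $\Omega$ is, up to a null set, a finite union of disjoint Lipschitz domains on each of which $r$ is uniformly continuous.

\subsection{Boundary conditions and weak solutions}
As in \cite{GK1}, the outflow through the boundary equals $b(p-p^*)$. We assume
\[
b\in L^\infty(\partial\Omega),\quad b\ge0,\quad b\not\equiv0,\qquad p^*\in C^0([0,T]\times\partial\Omega).
\]
The part of the boundary where $b=0$ is impermeable. We recall that $\int_\Omega|\nabla v|^2+\int_{\partial\Omega}bv^2$ is equivalent to $\|v\|^2_{H^1(\Omega)}$. We set
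\[
\mc B_t(A;p,\varphi):=\int_\Omega A(\nabla p+e)\cdot\nabla\varphi\d x+\int_{\partial\Omega}b\,(p-p^*(t))\,\varphi\d\mc H^{n-1},
\]
and we write the mass balance as
\begin{equation}\label{weak}
\int_\Omega(s(t)-s^0)\varphi\d x+\int_0^t\mc B_{t'}(A(t');p(t'),\varphi)\d t'=0\quad\text{for all }t\in[0,T],\ \varphi\in H^1(\Omega).
\end{equation}

\begin{defi}\label{def:sol}
A function $p\in C^0(Q)\cap L^2(0,T;H^1(\Omega))$ is a \emph{weak solution} for the medium $(r,g,K)$ if \eqref{weak} holds with $s$ given by \eqref{law}, $s^0(x)=g(x,\lambda(x,r(x)))$ and $A(t,x)=K(x,X(t,x))$.
\end{defi}

\begin{rmk}\label{rmk:U}
We shall see that, for piecewise continuous $r$, weak solutions and their memories are bounded by
\[
U:=1+(\sup|p^*|\vee\sup|\lambda|)+2\max_{x\in\overline\Omega}|e\cdot x| .
\]
Hence \ref{M2} and \ref{M3} are only needed in $[-U,U]$. This allows for bounded saturations and for permeabilities which vanish in the dry limit.
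\end{rmk}

\subsection{Random media and the effective problem}
Let $(\Sigma,\mathbb P)$ be a probability space with a measurable, measure preserving and ergodic action $(S_y)_{y\in\R^n}$. Let $r(\omega)$, $g(\omega,v)$, $K(\omega,v)$ satisfy \ref{M1}--\ref{M3} with $\omega\in\Sigma$ in place of $x$. The medium at scale $\eps$ is
\[
r^\eps(x):=r(S_{x/\eps}\omega),\quad g^\eps(x,v):=g(S_{x/\eps}\omega,v),\quad K^\eps(x,v):=K(S_{x/\eps}\omega,v).
\]
This includes periodic media and random checkerboards, with a random origin. For $m\in\mc M$ we define
\begin{equation}\label{eff}
\begin{aligned}
\overline G(m)&:=\int_\Sigma g\big(\omega,m(r(\omega))\big)\d\mathbb P(\omega),\\
\overline K(m)&:=\text{homogenized matrix of }\omega\mapsto K\big(\omega,m(r(\omega))\big).
\end{aligned}
\end{equation}
Both maps are uniformly continuous on $\mc M$, the second one by Theorem~\ref{thm:H}. If $\nu$ is the law of $r$ and $\bar g(\rho,v)$ is the expectation of $g(\cdot,v)$ conditioned on $r=\rho$, then
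\[
\overline G(\xi)=\int\bar g(\rho,\xi^\rho)\d\nu(\rho),
\]
which is a Preisach operator acting on the pressure.

\begin{defi}
A function $p\in C^0(Q)\cap L^2(0,T;H^1(\Omega))$ with memory $\xi$ is a \emph{weak solution of the effective problem} if \eqref{weak} holds with $s=\overline G(\xi)$, $s^0(x)=\overline G(\lambda(x,\cdot))$ and $A=\overline K(\xi)$.
\end{defi}

The effective equation is thus
\[
\partial_t\overline G(\xi)=\div\big(\overline K(\xi)(\nabla p+e)\big).
\]
We can now state the main result.

\begin{thm}\label{mainthm}
Under the above assumptions, the following holds for almost every $\omega\in\Sigma$ and every sequence $\eps_k\to0$.
\begin{itemize}
\item[(i)] Assume that each $r^{\eps_k}$ is piecewise continuous. Then weak solutions for the medium at scale $\eps_k$ exist. Every sequence $p^{\eps_k}$ of such solutions has a subsequence which converges uniformly in $Q$ to a weak solution $p\in L^\infty(0,T;H^1(\Omega))$ of the effective problem. If $\xi$ is the memory of $p$, then along this subsequence
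\[
s^{\eps_k}(t,x)-g^{\eps_k}\big(x,\xi^{r^{\eps_k}(x)}(t,x)\big)\to0\quad\text{uniformly},
\]
and $s^{\eps_k}(t)\overset*\rightharpoonup\overline G(\xi(t))$ in $L^\infty(\Omega)$ for every $t\in[0,T]$.
\item[(ii)] With no continuity assumption on $r^{\eps_k}$, the same convergences hold for the interpolants of the time-discrete solutions of Section~\ref{subsec:scheme}, for any choice of time steps $\tau_k\to0$.
\end{itemize}
\end{thm}

The assumption in (i) holds for instance if the realizations of $r$ are continuous, or if $\Omega$ is a polyhedron and $r$ is a checkerboard. No regularity in space is required of $g$ and $K$.

\section{Uniform estimates}\label{sec:estimates}

\subsection{Time-discretization scheme}\label{subsec:scheme}
Fix a medium, let $\tau=T/N$ and $t_i=i\tau$, and set $\xi_0^\rho:=\lambda(\cdot,\rho)$. For $i=1,\dots,N$ let $A_i$ be a $\Lambda$-elliptic field in $\Omega$. We look for $p_i\in H^1(\Omega)$ such that
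\begin{equation}\label{scheme}
\int_\Omega w_i\varphi\d x+\mc B_{t_i}(A_i;p_i,\varphi)=0\quad\text{for all }\varphi\in H^1(\Omega),
\end{equation}
where
\[
\xi_i^\rho:=\Pi_\rho(\xi^\rho_{i-1},p_i),\quad X_i(x):=\xi_i^{r(x)}(x),\quad s_i:=g(\cdot,X_i),\quad w_i:=\frac{s_i-s_{i-1}}{\tau}.
\]
The \emph{time-discrete solution} corresponds to $A_i=K(\cdot,X_{i-1})$. In this section, however, the fields $A_i$ are arbitrary.

By \eqref{lip} the map $\rho\mapsto\xi_i^\rho$ is $1$-Lipschitz. Hence both terms in
\begin{equation}\label{incr}
\xi_i^\rho-\xi_{i-1}^\rho=(p_i-\xi_{i-1}^\rho-\rho)^+-(\xi^\rho_{i-1}-\rho-p_i)^+
\end{equation}
are nonincreasing in $\rho$. In words, if a play moves, then all plays with a smaller threshold move in the same direction by at least as much. By \ref{M2}, at a point where $\rho\le r(x)$ we obtain
\begin{equation}\label{below}
\begin{aligned}
w_i>0\ &\Longrightarrow\ p_i=\xi_i^\rho+\rho\ \text{ and }\ s_i-s_{i-1}\le\Lambda(\xi_i^\rho-\xi^\rho_{i-1}),\\
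w_i<0\ &\Longrightarrow\ p_i=\xi_i^\rho-\rho .
\end{aligned}
\end{equation}
At a point where $\rho\ge r(x)$ we obtain
\begin{equation}\label{above}
(\xi_i^\rho-\xi_{i-1}^\rho)^+\le\Lambda(s_i-s_{i-1})^+,\qquad|\xi_i^\rho-\xi_{i-1}^\rho|\le\Lambda\tau|w_i| .
\end{equation}

\begin{lemma}\label{lem:scheme}
At each step \eqref{scheme} has a unique solution. Moreover $|p_i|\le U$ and $|\xi_i^\rho|\le U$.
\end{lemma}
\begin{proof}
Problem \eqref{scheme} is the Euler--Lagrange equation of
\begin{multline*}
p\mapsto\frac1\tau\int_\Omega\int_{X_{i-1}}^{p}\big(g(x,\Pi_{r}(X_{i-1},v))-s_{i-1}\big)\d v\d x\\
+\frac12\int_\Omega A_i(\nabla p+e)\cdot(\nabla p+e)\d x+\frac12\int_{\partial\Omega}b(p-p^*(t_i))^2\d\mc H^{n-1}.
\end{multline*}
The first term is convex and nonnegative, so the functional is strictly convex and coercive in $H^1(\Omega)$.

Let $H:=U-\max|e\cdot x|$, and assume that $\xi^\rho_{i-1}+e\cdot x\le H$ for all $\rho$, which is true for $i=1$. Where $w_i<0$ we have $p_i\le X_{i-1}$. Thus $w_i\ge0$ in $\{p_i+e\cdot x>H\}$, and the test function $(p_i+e\cdot x-H)^+$ gives $p_i+e\cdot x\le H$. Since $\xi_i^\rho\le\xi^\rho_{i-1}\vee p_i$, the induction continues. The lower bounds are symmetric.
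\end{proof}

We next put the equation in a local form which is the same at interior and at boundary points. If $x_0\in\partial\Omega$, we flatten the boundary near $x_0$ by a bi-Lipschitz shear, whose Jacobian is $1$. The boundary term in \eqref{scheme} becomes
\[
\int_{\{y_n=0\}}\phi(y')\varphi\d y'=-\int_{\{y_n>0\}}\phi(y')\partial_n\varphi\d y,
\]
where $\phi$ is bounded by Lemma~\ref{lem:scheme}. We then extend $p_i$, $s_i$, $\xi^\rho_i$ and $r$ by even reflection. In a ball centred at the image of $x_0$ we get
\[
w_i=\div(\tilde A_i\nabla p_i+F_i),
\]
with a bound on $F_i$ and an ellipticity constant of $\tilde A_i$ which depend only on the data. At interior points this holds directly, with $F_i=A_ie$. By Theorem~\ref{thm:ell}(a), the functions $p_i$, and hence the $\xi^\rho_i$, are continuous in $\overline\Omega$.

For small $R$ we rescale the ball of radius $8R$ onto $B_8$, and we set $L_i:=\div(\tilde A_i\nabla\,\cdot\,)$ and $h:=\tau/R^2$. Let $f_i\in H^1_0(B_8)$ solve $L_if_i=-\div(RF_i)$. Then $u_i:=p_i-f_i$ is continuous and
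\begin{equation}\label{local}
\frac{s_i-s_{i-1}}{h}=L_iu_i\quad\text{and}\quad|u_i-p_i|\le\kappa\qquad\text{in }B_8,
\end{equation}
with $\kappa=CR$.

\subsection{Reduction of the oscillation}
The next lemma is the core of the paper. It concerns a play whose threshold is slightly larger than the smallest threshold present in the ball. This play is defined at every point, whatever the value of $r$ there. We enlarge $\Lambda$ so that the fields $\tilde A_i$ are $\Lambda$-elliptic.

\begin{lemma}\label{lem:key}
For every $\sigma_0\in(0,1)$ there is $\eta\in(0,\sigma_0)$, depending only on $\sigma_0,n,\Lambda,U$, and for every $\vartheta>0$ there are $\delta,\kappa_0>0$, depending also on $\vartheta$, with the following property.

Let \eqref{local} hold with any $h>0$ and with $\kappa\le\kappa_0$. Let $r\ge r_0$ a.e.\ in $B_8$, with $r_0\in[1/\Lambda,\Lambda]$, and set $r_1:=r_0+\eta$. Assume that there is a probability density $\chi$ such that
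\begin{equation}\label{chi}
\chi\le\vartheta^{-1}\one_{B_1\cap\{r\le r_1\}},\qquad\int\chi v\le\Lambda\int_{B_4}v+\eta\|v\|_{H^1(B_4)}\quad\text{for all }0\le v\in H^1(B_4).
\end{equation}
If $\sigma\in[\sigma_0,2U]$, $\osc_{B_8}\xi_0^{r_1}\le\sigma_0/2$ and $\osc_{B_8}\xi_i^{r_1}\le\sigma$ for all $i$, then
\[
\osc_{B_1}\xi_i^{r_1}\le\sigma-\delta\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
We write $\xi_i:=\xi_i^{r_1}$, $\zeta_i:=\xi_i^{r_0}$ and $\langle v\rangle:=\int\chi v$. We have
\[
|\xi_i-\zeta_i|\le\eta,\qquad|u_i-\xi_i|\le r_1+\kappa.
\]
The constants $c,C,C_1$ below depend only on $n,\Lambda,U$. We shall choose positive parameters not larger than $1$ in this order: first $a$ and $\eta$, then $\beta$, then $d$, and finally $\delta$ and $\kappa_0$.

Assume by contradiction that there is a first index $j$ with $\osc_{B_1}\xi_j>\sigma-\delta$. For $\delta\le\sigma_0/2$ we have $j\ge1$. Take $x,y\in B_1$ with $\xi_j(x)-\xi_j(y)>\sigma-\delta$. By minimality of $j$, either $\xi_j(x)>\xi_{j-1}(x)$ or $\xi_j(y)<\xi_{j-1}(y)$. Changing the sign of pressure, plays and saturation exchanges the two cases, so we assume the first one. After subtracting a constant from the pressure and from all plays, we have
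\begin{equation}\label{norm}
\xi_j(y)=0,\qquad\xi_j(x)>\sigma-\delta,\qquad p_j(x)=\xi_j(x)+r_1,
\end{equation}
and pressure and plays are bounded by $2U$. We set $\ell:=\sigma+r_1+\kappa$.

\emph{Step 1: two inequalities at a fixed time step.} We claim that, for some $C_1\ge1$, every $i\ge1$ and every $a\in(0,1]$,
\begin{align}
\xi_i\le\sigma\text{ in }B_8\ &\Longrightarrow\ \int_{B_4}(\ell-u_i)\le C_1\inf_{B_4}(\ell-u_i),\label{top}\\
\xi_i\ge-a\text{ in }B_8\ &\Longrightarrow\ \langle\xi_i\rangle+a\le C_1\Big(\inf_{B_4}u_i+a+r_1+\kappa+\eta\Big).\label{bottom}
\end{align}
In the first case let $v:=\ell-u_i$, so that $v\ge\sigma-\xi_i\ge0$. Where $s_i<s_{i-1}$, \eqref{below} gives $p_i=\zeta_i-r_0\le\xi_i+r_1-2r_0$. Therefore
\begin{equation}\label{nodry}
s_i\ge s_{i-1}\quad\text{in }\{\ell-u_i<2/\Lambda\}.
\end{equation}
By Theorem~\ref{thm:ell}(d), $\tilde v:=v\wedge(1/\Lambda)$ satisfies $L_i\tilde v\le0$. Since $v$ is bounded, we have $v\le C\tilde v$, and \eqref{top} follows from Theorem~\ref{thm:ell}(b).

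In the second case let $v:=u_i+a+r_1+\kappa$, so that $v\ge\xi_i+a\ge0$. In the same way $v\ge2r_0$ where $s_i>s_{i-1}$, and $\tilde v:=v\wedge(1/\Lambda)$ is a nonnegative supersolution with $v\le C\tilde v$. Caccioppoli's inequality for the bounded subsolution $1/\Lambda-\tilde v\ge0$ gives $\|\tilde v\|_{H^1(B_4)}\le C$. By \eqref{chi} and Theorem~\ref{thm:ell}(b),
\[
\langle\xi_i\rangle+a\le C\langle\tilde v\rangle\le C\Big(\inf_{B_4}v+\eta\Big),
\]
which is \eqref{bottom}. Note that $C_1$ does not depend on $\vartheta$. We now fix
\[
a:=\eta:=\frac{\sigma_0}{8C_1},
\]
and we require $\kappa_0\le a/2$.

\emph{Step 2: low points cannot be drained.} Let $i\ge1$ be such that $\langle\xi_i\rangle>\sigma-a$. Since $\osc\xi_i\le\sigma$, we have $\xi_i\ge-a$ in $B_8$. If $z\in B_4$ and $\zeta_i(z)<\zeta_{i-1}(z)$, then $u_i(z)\le\zeta_i(z)-r_0+\kappa$, and \eqref{bottom} yields
\[
8a\le\sigma/C_1\le\zeta_i(z)+a+2\eta+2\kappa\le\zeta_i(z)+4a .
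\]
Taking \eqref{incr} into account, we have proved that
\begin{equation}\label{mono}
\langle\xi_i\rangle>\sigma-a,\ \ z\in B_4,\ \ \zeta_i(z)<3a\quad\Longrightarrow\quad\zeta_{i-1}(z)\le\zeta_i(z),\ \ \xi_{i-1}(z)\le\xi_i(z).
\end{equation}

By \eqref{norm} we have $\xi_j\le\sigma$ in $B_8$ and $\ell-u_j(x)\le\delta+2\kappa$. Hence \eqref{top} gives
\begin{equation}\label{final}
\langle\sigma-\xi_j\rangle\le\langle\ell-u_j\rangle\le C(\delta+\kappa)/\vartheta,
\end{equation}
which is smaller than $a$ if $\delta$ and $\kappa_0$ are small. Let $i_0$ be the largest index smaller than $j$ with $\langle\xi_{i_0}\rangle\le\sigma-a$, and let $i_0=0$ if there is none. Set $I:=\{i_0+1,\dots,j\}$, so that $\langle\xi_i\rangle>\sigma-a$ for $i\in I$.

If $i\in I$ and $\xi_i(y)\le0$, then $\zeta_i(y)\le\eta<3a$, and \eqref{mono} gives $\xi_{i-1}(y)\le0$. By backward induction,
\begin{equation}\label{cap}
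\xi_i(y)\le0\quad\text{and}\quad\xi_i\le\sigma\text{ in }B_8,\qquad\text{for }i_0\le i\le j.
\end{equation}
If $i_0=0$, this implies $\xi_0\le\sigma_0/2\le\sigma-a$. Thus in every case
\begin{equation}\label{start}
\langle\sigma-\xi_{i_0}\rangle\ge a.
\end{equation}

\emph{Step 3: the pressure stays close to $\ell$ for a definite time.} Let $d\le1/\Lambda$, assume $\kappa_0\le d/8$, and define
\[
I_d:=\Big\{i\in I:\ \sup_{B_4}u_i>\ell-d\Big\},\qquad Z_i:=(\xi_i-\sigma+d/2)^+.
\]
Let $\psi\in C_c^\infty(B_4)$ be equal to $1$ in $B_1$. For $i\in I$ we test \eqref{local} with $(u_i-\ell+d)^+\psi^2$. Since $u_i\le\ell$, Young's inequality gives
\[
\int(s_i-s_{i-1})(u_i-\ell+d)^+\psi^2\le Ch\int\big((u_i-\ell+d)^+\big)^2|\nabla\psi|^2\le Chd^2\one_{I_d}(i).
\]
The integrand on the left is nonnegative by \eqref{nodry}. Consider a point where $\chi>0$ and $Z_i>Z_{i-1}$. There $p_i=\xi_i+r_1$, so that
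\[
u_i-\ell+d\ge d/2-2\kappa\ge d/4,
\]
and $s_i-s_{i-1}\ge(Z_i-Z_{i-1})/\Lambda$ by \eqref{above}. Using $\vartheta\chi\le1$ and summing over $I$, we obtain
\begin{equation}\label{cacc}
\vartheta\,\langle Z_j-Z_{i_0}\rangle\le Cd\,h\,\#I_d .
\end{equation}
By \eqref{cap} we have $Z_i=d/2-(\sigma-\xi_i)\wedge(d/2)$ and $0\le\sigma-\xi_i\le4U$. Hence \eqref{start} and \eqref{final} give
\[
\langle Z_j-Z_{i_0}\rangle\ge\frac{ad}{8U}-\frac{C(\delta+\kappa)}{\vartheta}\ge\frac{ad}{16U},
\]
provided $\delta$ and $\kappa_0$ are small in terms of $a,d,\vartheta$. Comparing with \eqref{cacc}, we get
\begin{equation}\label{time}
h\,\#I_d\ge c\,a\vartheta .
\end{equation}
This lower bound does not depend on $d$.

\emph{Step 4: the point $y$ must be raised.} For $i\in I$ let
\[
v_i:=(3a+r_0-\kappa-u_i)^+,\qquad q_i:=\frac\Lambda h\big(\zeta_i\wedge3a-\zeta_{i-1}\wedge3a\big).
\]
By \eqref{mono}, in $B_4$ we have $q_i\ge0$, and summing over $I$ gives
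\begin{equation}\label{budget}
\sum_{i\in I}hq_i\le4\Lambda U\quad\text{in }B_4.
\end{equation}
Where $v_i>0$ and $s_i>s_{i-1}$, \eqref{below} gives $\zeta_i=p_i-r_0<3a$, and then $s_i-s_{i-1}\le hq_i$. By Theorem~\ref{thm:ell}(d) we deduce that $L_iv_i\ge-q_i$ in $B_4$.

By \eqref{cap} we have $u_i(y)\le r_1+\kappa$, whence
\[
v_i(y)\ge3a-\eta-2\kappa\ge a.
\]
Moreover $v_i\le\ell-u_i$, because $3a\le\sigma$. So \eqref{top} gives $\int_{B_4}v_i\le C_1d$ for $i\in I_d$. For such $i$ and for $\beta\le1$, Theorem~\ref{thm:ell}(c) yields
\[
a\le C\beta^{-n}d+C\beta\int_{B_\beta(y)}\frac{q_i(z)}{|z-y|^{n-1}}\d z .
\]
The kernel does not depend on $i$. We average over $I_d$ and use \eqref{time} and \eqref{budget}:
\[
a\le C\beta^{-n}d+\frac{C\beta^2}{a\vartheta}.
\]
We choose $\beta$ so that the last term is at most $a/3$, and then $d$ so that the first one is at most $a/3$. Finally we fix $\delta$ and $\kappa_0$ as required in Steps 2 and 3. This gives a contradiction.
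\end{proof}

\subsection{Equicontinuity}
We now consider a sequence of media $(r_k,g_k,K_k)$, and for each $k$ a solution of \eqref{scheme} with an arbitrary time step $\tau_k$ and arbitrary fields $A_i$. The index $k$ is omitted from the solutions. We assume that the lowest thresholds are well distributed, in the following sense.

\begin{enumerate}[label=\textup{(T)}]
\item\label{T} For every $x_0\in\overline\Omega$ there is $c_0>0$ such that, for every $\eta>0$, there are $r_0\ge1/\Lambda$, $\vartheta>0$ and $R_1>0$ with these two properties. First, $r_k\ge r_0$ a.e.\ in $\Omega\cap B_{R_1}(x_0)$ for all $k$. Second, for every $R<R_1$ there are a ball $B\subseteq\Omega\cap B_R(x_0)$ of radius $c_0R$ and sets $E_k\subseteq B\cap\{r_k\le r_0+\eta\}$ such that $\one_{E_k}$ converges weakly in $L^2(B)$ to a constant not smaller than $\vartheta$.
\end{enumerate}

\begin{rmk}\label{rmk:T}
Condition \ref{T} holds for a constant sequence $r_k=r$ with $r$ piecewise continuous. Indeed, among the pieces whose closure contains $x_0$, choose one on which $r$ has the smallest limit $\bar r$ at $x_0$. Take $r_0=(\bar r-\eta/2)\vee(1/\Lambda)$, and let $E_k=B$ be a ball contained in that piece. Such balls exist at all small scales because the piece is a Lipschitz domain.
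\end{rmk}

\begin{prop}\label{prop:space}
Assume \ref{T}. For every $\sigma>0$ there are $R>0$ and $k_0$ such that
\[
|p_i(x)-p_i(y)|+\sup_{\rho\ge0}|\xi_i^\rho(x)-\xi_i^\rho(y)|\le\sigma
\]
for all $k\ge k_0$, all $i\ge1$ and all $x,y\in\overline\Omega$ with $|x-y|\le R$.
\end{prop}
\begin{proof}
By \eqref{lip} and the uniform continuity of $\lambda$, the plays inherit the estimate from the pressure. By compactness of $\overline\Omega$, it is then enough to make $\max_i\osc p_i$ small, for large $k$, in a neighbourhood of a given point $x_0$. We work in the coordinates of \eqref{local}.

We first check \eqref{chi} at a given small scale $R$. Apply \ref{T} with a fixed multiple of $R$, so that the rescaled image $B'$ of $B$ is contained in $B_1$. Then $|B'|=c_1$ for a constant $c_1>0$ depending only on $x_0$. We enlarge $\Lambda$ so that $\Lambda\ge1/c_1$, before choosing $\eta$. Let $\chi_k$ be the normalized indicator function of the image of $E_k$. For large $k$ we have $\chi_k\le2/(c_1\vartheta)$. Moreover $\chi_k$ converges to $\one_{B'}/c_1$ weakly in $L^2$, and hence strongly in the dual of $H^1(B_4)$. So \eqref{chi} holds for large $k$, with $c_1\vartheta/2$ in place of $\vartheta$.

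Fix $\sigma_0\in(0,1)$. Take $\eta$ from Lemma~\ref{lem:key}, then $r_0,\vartheta,R_1$ from \ref{T}, and then $\delta,\kappa_0$ from the lemma. Choose an initial radius so small that $r_k\ge r_0$, $\kappa\le\kappa_0\wedge\sigma_0$ and $\osc\xi_0^{r_0+\eta}\le\sigma_0/2$ in the corresponding ball. We start from the bound $\osc\xi_i^{r_0+\eta}\le2U$ and apply the lemma repeatedly, dividing the radius by $8$ each time. At most $1+2U/\delta$ applications are needed, so only finitely many scales are involved. For large $k$ we reach a ball, independent of $k$, in which $\osc\xi_i^{r_0+\eta}\le\sigma_0$ for all $i$.

We rescale this ball onto $B_8$ and set $\zeta_i:=\xi_i^{r_0}$, so that $\osc\zeta_i\le3\sigma_0$. Let $H_i$ solve $L_iH_i=0$ with $H_i-u_i\in H_0^1(B_8)$. By the maximum principle, $H_i\ge\inf\zeta_i-r_0-\kappa$. Thus, in the set $\{u_i>H_i+3\sigma_0+2\kappa\}$, we have $p_i>\sup\zeta_i-r_0$, and so $s_i\ge s_{i-1}$ by \eqref{below}. Testing \eqref{local} with $(u_i-H_i-3\sigma_0-2\kappa)^+$ shows that this function vanishes. The symmetric argument gives $|u_i-H_i|\le3\sigma_0+2\kappa$. By Theorem~\ref{thm:ell}(a),
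\[
\osc_{B_\theta}p_i\le C\theta^\alpha+6\sigma_0+6\kappa\le C\theta^\alpha+12\sigma_0 .
\]
Since $\sigma_0$ and $\theta$ are arbitrary, we conclude.
\end{proof}

\begin{prop}\label{prop:time}
Assume \ref{T}. There is $C>0$ such that, for all large $k$,
\begin{equation}\label{energy}
\max_{i\ge1}\big(\|w_i\|_{L^1(\Omega)}+\|p_i\|_{H^1(\Omega)}\big)\le C .
\end{equation}
Moreover, for every $\sigma>0$ there is $\theta>0$ such that, for all large $k$ and all $i,j\ge0$,
\begin{equation}\label{Xtime}
|t_i-t_j|\le\theta\quad\Longrightarrow\quad\|X_i-X_j\|_{L^\infty(\Omega)}\le\sigma .
\end{equation}
\end{prop}
\begin{proof}
Let $\gamma:=1/\Lambda$. By Proposition~\ref{prop:space} there is $M>0$ such that, for large $k$,
\[
|\xi_i^\gamma(x)-\xi^\gamma_i(y)|\le\gamma/2+M|x-y|.
\]
The function $\phi_i(x):=\inf_y(\xi_i^\gamma(y)+M|x-y|)$ is $M$-Lipschitz, and $|\phi_i-\xi^\gamma_i|\le\gamma/2$. By \eqref{below} we have $w_i(p_i-\phi_i)\ge\gamma|w_i|/2$. Testing \eqref{scheme} with $p_i-\phi_i$, and recalling that $|p_i|\le U$, we obtain \eqref{energy}.

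To prove \eqref{Xtime}, fix $x_0\in\overline\Omega$ and apply \ref{T} with $\eta=\sigma/8$. Choose $R<R_1$ so small that, for large $k$, all the functions $\xi_i^\rho$ oscillate by at most $\sigma/8$ in $\Omega\cap B_R(x_0)$. For large $k$ we also have $|E_k|\ge\vartheta|B|/2$. Given $j<i$, by \eqref{energy} there is $z\in E_k$ such that
\[
\sum_{l=j+1}^{i}\tau_k|w_l(z)|\le C'(t_i-t_j),
\]
with $C'$ independent of $k,i,j$. By \eqref{above}, $|\xi_i^\rho(z)-\xi_j^\rho(z)|\le\Lambda C'(t_i-t_j)$ for every $\rho\ge r_0+\eta$. The plays are $1$-Lipschitz in $\rho$, so for every $\rho\ge r_0$ we get
\[
|\xi^\rho_i-\xi^\rho_j|\le\sigma/2+\Lambda C'(t_i-t_j)\quad\text{in }\Omega\cap B_R(x_0).
\]
Since $r_k\ge r_0$ a.e.\ in this set, the same bound holds for $|X_i-X_j|$. A finite covering of $\overline\Omega$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:proof}

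\subsection{Extraction of convergent subsequences}
We keep the setting of the last subsection and assume that $\tau_k\to0$. Let $p^k$ be the piecewise affine function of time with $p^k(0)=p_1$ and $p^k(t_i)=p_i$ for $i\ge1$. Its play at time $t_i$ is $\xi_i^\rho$ for every $i\ge1$. Let $s^k$ be the piecewise affine interpolant of $s_0,\dots,s_N$. For $t\in(t_{i-1},t_i]$ we set
\[
\bar p^k(t):=p_i,\qquad A^k(t):=A_i,\qquad J^k(t):=A_i(\nabla p_i+e).
\]

To control the pressure in time we need the condition
\begin{equation}\label{Atime}
\lim_{\theta\to0}\ \limsup_{k\to+\infty}\ \max_{|t_i-t_j|\le\theta}\|A_i-A_j\|_{L^\infty(\Omega)}=0 .
\end{equation}
By \eqref{Xtime} and \ref{M3}, it is satisfied as soon as
\begin{equation}\label{consistent}
\lim_{k\to+\infty}\max_i\|A_i-K_k(\cdot,X_{i-1})\|_{L^\infty(\Omega)}=0,
\end{equation}
and in particular by the time-discrete solutions.

\begin{prop}\label{prop:conv}
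Assume \ref{T} and \eqref{Atime}. Along a subsequence, $p^k$ and $\bar p^k$ converge uniformly in $Q$ to a function $p\in C^0(Q)\cap L^\infty(0,T;H^1(\Omega))$. Moreover $\nabla\bar p^k\overset*\rightharpoonup\nabla p$ and $J^k\overset*\rightharpoonup J$ in $L^\infty(0,T;L^2(\Omega;\R^n))$, for some $J$. If $\xi$ is the memory of $p$ and $\hat X^k(t,x):=\xi^{r_k(x)}(t,x)$, then
\begin{equation}\label{Xconv}
\sup\big\{\|X_i-\hat X^k(t)\|_{L^\infty(\Omega)}:\ 0\le i\le N,\ |t-t_i|\le\tau_k\big\}\to0 .
\end{equation}
\end{prop}
\begin{proof}
Let $i,j\ge1$, $\mu:=\|X_i-X_j\|_\infty$ and $\varphi:=(p_i-p_j-\mu)^+$. If $w_i<0$ at some point, then at that point
\[
p_i=X_i-r_k\le X_j-r_k+\mu\le p_j+\mu.
\]
The same conclusion holds if $w_j>0$. Hence $(w_i-w_j)\varphi\ge0$. We test the difference of the equations at steps $i$ and $j$ with $\varphi$, and we use \eqref{energy}:
\[
\|\varphi\|_{H^1(\Omega)}\le C\big(\|A_i-A_j\|_\infty+\|p^*(t_i)-p^*(t_j)\|_\infty\big).
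\]
Exchanging $i$ and $j$, we find
\[
\|p_i-p_j\|_{L^2(\Omega)}\le C\big(\|X_i-X_j\|_\infty+\|A_i-A_j\|_\infty+\|p^*(t_i)-p^*(t_j)\|_\infty\big).
\]
By \eqref{Xtime} and \eqref{Atime}, the right-hand side is small if $|t_i-t_j|$ is small and $k$ is large. Proposition~\ref{prop:space} turns this into smallness in the uniform norm. Thus the sequence $p^k$ is equicontinuous in $Q$, and the Ascoli--Arzel\`a theorem applies. The weak convergences follow from \eqref{energy}.

By \eqref{lip}, the memory of $p^k$ converges uniformly to $\xi$. This gives \eqref{Xconv} for $i\ge1$. The index $i=0$ is covered since $\|X_1-X_0\|_\infty\to0$ by \eqref{Xtime}.
\end{proof}

Summing \eqref{scheme} in time and letting $k\to+\infty$, for every $t\in[0,T]$ and $\varphi\in H^1(\Omega)$ we obtain
\begin{equation}\label{limit}
\lim_{k\to+\infty}\int_\Omega(s^k(t)-s^k(0))\varphi\d x+\int_0^t\Big(\int_\Omega J\cdot\nabla\varphi\d x+\int_{\partial\Omega}b(p-p^*)\varphi\d\mc H^{n-1}\Big)\d t'=0 .
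\end{equation}
It remains to identify the limit of $s^k$ and the flux $J$.

\subsection{Weak solutions for a fixed medium}
We now show that weak solutions exist, and that each of them is a limit of solutions of \eqref{scheme}. The second fact relies on uniqueness for a prescribed permeability, for which we follow Hilpert's argument \cite{Hil}.

\begin{lemma}\label{lem:hilpert}
Let $A(t,x)$ be a given $\Lambda$-elliptic field. There is at most one $p\in C^0(Q)\cap L^2(0,T;H^1(\Omega))$ satisfying \eqref{weak}, with $s$ and $s^0$ as in Definition~\ref{def:sol}.
\end{lemma}
\begin{proof}
Let $p,p'$ be two such functions, with associated $X,X'$ and $s,s'$. The pressures are uniformly continuous and $r\ge1/\Lambda$. Hence, for every $x$, the continuous functions $s(\cdot,x)$ and $s'(\cdot,x)$ are monotone on each interval of a fixed partition of $[0,T]$. In particular their variation is bounded uniformly in $x$.

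We approximate $\varphi\in C^0(Q)\cap L^2(0,T;H^1(\Omega))$ by its averages on small time intervals. Then \eqref{weak} gives
\[
\int_\Omega\int_0^t\varphi\d(s-s')\d x+\int_0^t\Big(\int_\Omega A\nabla(p-p')\cdot\nabla\varphi+\int_{\partial\Omega}b(p-p')\varphi\Big)\d t'=0,
\]
where the inner integral in the first term is a Stieltjes integral in time. We choose $\varphi=1\wedge((p-p')^+/\delta)$ and let $\delta\to0$:
\[
\int_\Omega\int_0^t\one_{\{p>p'\}}\d(s-s')\d x\le0 .
\]
Where $s>s'$ and $p\le p'$, we have $p<X+r$ and $p'>X'-r$, so that $\d(s-s')\le0$. Where $s\le s'$ and $p>p'$, we have $p>X-r$ and $p'<X'+r$, so that $\d(s-s')\ge0$. Therefore
\[
\d(s-s')^+=\one_{\{s>s'\}}\d(s-s')\le\one_{\{p>p'\}}\d(s-s').
\]
Since $s(0)=s'(0)=s^0$, we deduce that $s\le s'$, and by symmetry $s=s'$. The choice $\varphi=p-p'$ then gives $p=p'$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let $(r,g,K)$ be a medium with $r$ piecewise continuous. Then a weak solution exists. Moreover every weak solution is the uniform limit of the interpolants $p^k$ of solutions of \eqref{scheme}, with $\tau_k\to0$ and with fields $A_i$ satisfying \eqref{consistent}.
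\end{prop}
\begin{proof}
By Remark~\ref{rmk:T}, Proposition~\ref{prop:conv} applies to the time-discrete solutions. By \eqref{Xconv}, $s^k\to g(\cdot,X)$ and $A^k\to K(\cdot,X)$ uniformly, where $X$ is associated with the limit $p$. Hence $J=K(\cdot,X)(\nabla p+e)$, and \eqref{limit} shows that $p$ is a weak solution.

Now let $p$ be any weak solution, and set $A(t):=K(\cdot,X(t))$. This map is continuous from $[0,T]$ into $L^\infty$, so the fields $A_i:=A(t_i)$ satisfy \eqref{Atime}. As above, a subsequence of the corresponding interpolants converges uniformly to a solution of \eqref{weak} with the prescribed field $A$. By Lemma~\ref{lem:hilpert} this solution is $p$. Finally, \eqref{consistent} follows from \eqref{Xconv}.
\end{proof}

Together with Lemma~\ref{lem:scheme}, this also proves the bound claimed in Remark~\ref{rmk:U}.

\subsection{Identification of the effective equation}
Let $r_*$ be the essential infimum of $r$ on $\Sigma$, and let $\mc M_0$ be a countable dense subset of $\mc M$. By Birkhoff's theorem and Theorem~\ref{thm:H}, almost every $\omega$ has the following properties as $\eps\to0$:
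\begin{itemize}
\item $r^\eps\ge r_*$ a.e., and $\one_{\{r^\eps\le r_*+\eta\}}\overset*\rightharpoonup\mathbb P(r\le r_*+\eta)>0$ for every rational $\eta>0$;
\item $g^\eps(\cdot,m(r^\eps))\overset*\rightharpoonup\overline G(m)$ for every $m\in\mc M_0$;
\item $K^\eps(\cdot,m(r^\eps))$ H-converges to $\overline K(m)$ for every $m\in\mc M_0$.
\end{itemize}
We fix such an $\omega$ and a sequence $\eps_k\to0$, and we denote by $(r_k,g_k,K_k)$ the medium at scale $\eps_k$. Since $\Omega$ is Lipschitz, the first property implies \ref{T}, with $r_0=r_*$.

\begin{prop}\label{prop:hom}
Consider solutions of \eqref{scheme} for these media, with $\tau_k\to0$ and satisfying \eqref{consistent}. Then the limit $p$ given by Proposition~\ref{prop:conv} is a weak solution of the effective problem, and $s^k(t)\overset*\rightharpoonup\overline G(\xi(t))$ for every $t\in[0,T]$.
\end{prop}
\begin{proof}
Set $D^k(t):=K_k(\cdot,\hat X^k(t))$. By \eqref{Xconv} and \eqref{consistent},
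\begin{equation}\label{frozen}
s^k-g_k(\cdot,\hat X^k)\to0\quad\text{and}\quad A^k-D^k\to0\qquad\text{uniformly}.
\end{equation}
Fix $t$ and $\delta>0$. Since $\xi(t,\cdot)$ is continuous, every point of $\Omega$ has a neighbourhood in which $\xi(t,\cdot)$ is $\delta$-close to a single $m\in\mc M_0$. In this neighbourhood
\[
|g_k(\cdot,\hat X^k(t))-g_k(\cdot,m(r_k))|\le\Lambda\delta,\qquad|D^k(t)-K_k(\cdot,m(r_k))|\le\varpi(\delta).
\]
As $\delta$ is arbitrary, the first inequality gives $s^k(t)\overset*\rightharpoonup\overline G(\xi(t))$. In the same way $s^k(0)\overset*\rightharpoonup\overline G(\lambda)$. By the second inequality and Theorem~\ref{thm:H}, every H-limit point of $D^k(t)$ is $\overline K(\xi(t))$. So $D^k(t)$ H-converges to $\overline K(\xi(t))$.

To identify $J$, we denote by $[\,\cdot\,]$ the average over a time interval $(t,t+\theta)$. By \eqref{frozen}, \eqref{energy} and the uniform continuity of $\xi$, we can write
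\[
[J^k]=D^k(t)(\nabla[\bar p^k]+e)+F^k,\qquad\limsup_{k\to+\infty}\|F^k\|_{L^2(\Omega)}\le\varpi_1(\theta),
\]
where $\varpi_1(\theta)\to0$ as $\theta\to0$. The functions
\[
\div[J^k]=\frac{s^k(t+\theta)-s^k(t)}{\theta}
\]
are bounded in $L^\infty(\Omega)$, and hence precompact in $H^{-1}(\Omega)$. Let $z^k\in H_0^1(\Omega)$ solve $\div(D^k(t)\nabla z^k)=\div F^k$, so that $\|\nabla z^k\|_{L^2}\le C\|F^k\|_{L^2}$. We apply the definition of H-convergence to $[\bar p^k]+z^k+e\cdot x$, along a subsequence on which $z^k$ converges weakly. This yields
\[
\big\|[J]-\overline K(\xi(t))(\nabla[p]+e)\big\|_{L^2(\Omega)}\le C\varpi_1(\theta).
\]
Letting $\theta\to0$ at the Lebesgue points of $J$ and $\nabla p$, we find $J=\overline K(\xi)(\nabla p+e)$. The conclusion follows from \eqref{limit}.
\end{proof}

Propositions~\ref{prop:conv} and \ref{prop:hom}, together with \eqref{frozen}, prove part (ii) of Theorem~\ref{mainthm}.

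In part (i), existence is given by Proposition~\ref{prop:fixed}. Let $p^{\eps_k}$ be arbitrary weak solutions. By the same proposition, for each $k$ there is a solution of \eqref{scheme} for the $k$-th medium such that
\[
\tau_k+\|p^k-p^{\eps_k}\|_{C^0(Q)}+\max_i\|A_i-K_k(\cdot,X_{i-1})\|_{L^\infty(\Omega)}\le1/k .
\]
Propositions~\ref{prop:conv} and \ref{prop:hom} apply to this sequence. Hence a subsequence of $p^{\eps_k}$ converges uniformly to a weak solution of the effective problem. By \eqref{lip} we have $s^{\eps_k}-g_k(\cdot,\hat X^k)\to0$ uniformly, and the weak convergence of $s^{\eps_k}(t)$ follows from that of $s^k(t)$ and from \eqref{frozen}. The proof of Theorem~\ref{mainthm} is complete.

\section{Hysteresis of the permeability}\label{sec:perm}

\subsection{An example}
The effective permeability need not be a function of the effective saturation, even if the medium has a single capillary curve and a single scalar permeability law.

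Let $n\ge2$, $g(x,v)=v$ and $K(x,v)=k(v)I$, where $k$ is Lipschitz, strictly increasing and bounded between two positive constants. Let $r$ take the values $1$ and $2$ on alternating layers of equal thickness, orthogonal to the first axis. With $k_j:=k(m(j))$, the classical formula for laminates gives
\[
\overline G(m)=\frac{m(1)+m(2)}2,\qquad\overline K(m)=\operatorname{diag}\Big(\frac{2k_1k_2}{k_1+k_2},\frac{k_1+k_2}2,\dots,\frac{k_1+k_2}2\Big).
\]
Fix $\bar s\in\R$ and start from a much drier state. Raising the pressure to $\bar s+3/2$ produces
\[
(m(1),m(2))=(\bar s+1/2,\bar s-1/2).
\]
Raising it to $\bar s+2$ and then lowering it to $\bar s-1$ produces
\[
(m(1),m(2))=(\bar s,\bar s).
\]
The effective saturation is $\bar s$ in both states. The effective permeability is anisotropic in the first state, and equals $k(\bar s)I$ in the second.

\subsection{Dependence on the driest state}
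In trapping models such as that of Land \cite{Land}, the permeability also depends on the extreme saturation reached in the past. This is a history variable of the kind considered in \cite{Riva}, and it fits into our framework.

Let $K(x,v,y)$ be $\Lambda$-elliptic and uniformly continuous in $(v,y)$, uniformly in $x$. Define
\[
y^\rho(t,x):=\lambda(x,\rho)\wedge\min_{t'\in[0,t]}\xi^\rho(t',x),\qquad Y(t,x):=y^{r(x)}(t,x).
\]
In Definition~\ref{def:sol} we take $A=K(\cdot,X,Y)$. In the time-discrete solution we take $A_i=K(\cdot,X_{i-1},Y_{i-1})$, where $Y_i:=\min_{0\le l\le i}X_l$. For $m,m'\in\mc M$ let $\overline K(m,m')$ be the homogenized matrix of $\omega\mapsto K(\omega,m(r(\omega)),m'(r(\omega)))$.

\begin{thm}
Theorem~\ref{mainthm} holds for this model, with the effective permeability $\overline K(\xi,y)$.
\end{thm}
\begin{proof}
Section~\ref{sec:estimates} and Lemma~\ref{lem:hilpert} concern arbitrary elliptic fields, and are unchanged. For $j<i$ we have
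\[
|Y_i-Y_j|\le\max_{j\le l\le i}|X_l-X_j|.
\]
So \eqref{Xtime} also holds for $Y_i$, and \eqref{consistent}, written with $K_k(\cdot,X_{i-1},Y_{i-1})$, still implies \eqref{Atime}.

A running minimum is $1$-Lipschitz for the uniform norm. Hence $y\colon Q\to\mc M$ is continuous, and \eqref{Xconv} also holds with $Y_i$ and $y^{r_k(x)}(t,x)$ in place of $X_i$ and $\hat X^k(t,x)$. These are the only properties of the arguments of $K$ used in Section~\ref{sec:proof}. Propositions~\ref{prop:fixed} and \ref{prop:hom} therefore hold with the same proofs, the curve $\xi$ being replaced by the pair $(\xi,y)$ and $\mc M_0$ by $\mc M_0\times\mc M_0$.
\end{proof}

\end{document}
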